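\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep,label=(\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The Cost of Eliciting Peer Information\\ from Informationally Small Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal allocates a good without transfers among $n$ agents who are informed about one another. Niemeyer and Preusser show that incentives are asymptotically costless if reports have little effect on ranks and a positive fraction of agents is nearly as good as the best one. We measure the effect of reports on values, drop the second assumption, and determine the cost of incentives up to a constant factor. If no agent can move a peer's expected value by more than $\delta$, a dominant-strategy mechanism comes within $O(\delta\log n)$ of allocating to the best-evaluated agent. If this holds with high probability, the bound cannot be improved. For impartial selection from nominations, our mechanism lowers the best known additive loss from $O(n^{2/3}\log^{1/3}n)$ to $O(\log n)$. We also prove that no randomized impartial mechanism has a bounded additive loss.
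\end{abstract}

\section{Introduction}

This paper asks how much efficiency a principal must give up to obtain honest evaluations from agents who compete with the people they evaluate. A grant, a prize or a promotion is to go to one of $n$ agents, and money cannot be used. Truthful reporting is a dominant strategy only if nobody's report affects their own chance of winning. The principal can therefore judge an agent only by the agent's \emph{peer value}, the expected value of allocating to them given the reports of the others. Ideally, the good would go to the agent with the highest peer value. But each agent's report shapes the peer values of their rivals, so this ideal is usually out of reach.

\citet{NP}, henceforth N\&P, show that exactly optimal mechanisms for this problem are complex. Their main positive result (their Theorem 6) is that simple ranking-based mechanisms approach the ideal as $n$ grows, under two assumptions. Agents must be informationally small, in that they have little influence on their own rank. The environment must also be \emph{regular}: a positive fraction of all agents must be almost as good as the best one. Regularity excludes the case where a few candidates may stand out and the point of peer review is to find them. The theorem also leaves open how small agents need to be.

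We measure an agent's informational size by how far their report can move the peer value of any other agent. With this measure, regularity is not needed, and the cost of incentives can be determined up to a constant factor. At every type profile where informational size is at most $\delta$, the \emph{record mechanisms} introduced below fall short of the highest peer value by $O(\delta\log n)$. If $K$ agents are tied at the top, the bound improves to $O(\delta\log(en/K))$ (Theorem~\ref{thm:upper}). Types may be arbitrarily correlated, and peer values may depend on them in any way.

A record mechanism puts the agents in a random queue and looks for the first agent who is within some distance of the best. A short distance yields a good winner, but one whose identity may hinge on a single report. A long distance yields a worse winner but a more stable one. The mechanism adapts the distance to the reports. Agents can influence this choice too, so the mechanism arranges that at most two agents are affected by it, and then decides between them without using either one's report.

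The logarithm cannot be avoided. There are environments in which informational size is at most $\delta$ with probability close to one, yet every dominant-strategy mechanism loses $\Omega(\min\{1,\delta\log n\})$ (Theorem~\ref{thm:lower}). Vanishing informational size is thus not enough. The right condition is $\delta\log n\to0$.

Smallness in values and smallness in ranks are not nested, so we also identify the right condition for ranks (Theorem~\ref{thm:ranks}). Together, these results give an approximate optimality theorem that contains the one of N\&P and whose rate conditions cannot be weakened (Corollary~\ref{cor:limit}).

Finally, we apply the analysis to impartial selection, where each agent nominates any set of peers and the principal wants a winner with many nominations. To our knowledge, the best previous mechanism misses the maximum by $O(n^{2/3}\log^{1/3}n)$ nominations in expectation \citep{CCP22}, and no lower bound growing with $n$ was known for general randomized mechanisms. We show that the optimal guarantee is $O(\log n)$ and $\Omega(\sqrt{\log n/\log\log n})$ (Theorem~\ref{thm:nominations}).

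Section~\ref{sec:model} sets up the model. Sections~\ref{sec:record} and~\ref{sec:lower} give the upper and lower bounds. Section~\ref{sec:limit} treats approximate optimality and ranks, and Section~\ref{sec:nominations} treats nominations. Section~\ref{sec:literature} relates the results to earlier work, and Section~\ref{sec:conclusion} discusses extensions and what remains open. The proofs are collected in Appendix~\ref{app}.

\section{Model}\label{sec:model}

\paragraph{Environment.}
We use the model of N\&P. There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, each of whom wants the good. The principal obtains $u_i\in[-1,1]$ from allocating to agent $i$ and $0$ from keeping the good. Agent $i$ privately observes a type $\theta_i$ from a finite set $\Theta_i$. An \emph{environment} consists of the type spaces and a joint distribution of the type profile $\theta\in\Theta=\prod_i\Theta_i$ and the payoffs. It has \emph{full support} if every type profile has positive probability.

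\paragraph{Mechanisms.}
A mechanism assigns to each profile $\theta$ winning probabilities $q_i(\theta)\ge0$ with $\sum_iq_i(\theta)\le1$. It is \emph{dominant-strategy incentive-compatible (DIC)} exactly when no $q_i$ depends on $\theta_i$. It is \emph{deterministic} if all $q_i(\theta)\in\{0,1\}$.

\paragraph{Peer values and loss.}
Agent $i$'s \emph{peer value} is $v_i(\theta)=\mathbb E[u_i\mid\theta_{-i}]$, which does not depend on $\theta_i$.\footnote{If $\theta_{-i}$ has probability zero, any convention with values in $[-1,1]$ may be used. All our lower bounds use environments with full support.} By iterated expectations, a DIC mechanism gives the principal $\mathbb E\sum_iq_i(\theta)v_i(\theta)$. We define its \emph{loss at $\theta$} as
\[
\max\{0,v_1(\theta),\dots,v_n(\theta)\}-\sum_iq_i(\theta)v_i(\theta).
\]
The loss is non-negative. Hence the expected loss of a DIC mechanism bounds the amount by which an optimal DIC mechanism outperforms it.

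Agent $i$'s \emph{gap} is $g_i(\theta)=\max_jv_j(\theta)-v_i(\theta)$. We order agents by increasing gap, with ties going to the smaller index, and call an agent's place in this order their \emph{position}. The gap of the agent in position $K$ is $g_{(K)}(\theta)$, so that $g_{(1)}=0$.

\paragraph{Informational size.}
Our measure looks only at unilateral deviations from the given profile.

\begin{definition}[Size in values]
The \emph{size in values} at $\theta$ is
\[
\Delta(\theta)=\max_{i,j\in[n]}\ \max_{\theta_i'\in\Theta_i}\ \bigl|v_j(\theta_i',\theta_{-i})-v_j(\theta)\bigr|.
\]
A profile $\theta$ is \emph{$\delta$-small} if $\Delta(\theta)\le\delta$.
\end{definition}

For instance, suppose every agent rates every other agent on a bounded scale, $u_j$ is $j$'s average rating, and the environment has full support. Then $\Delta=O(1/n)$ at all profiles.

\section{Record Mechanisms}\label{sec:record}

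Fix a tolerance $\delta>0$. Before seeing any report, the principal draws a uniformly random ordering of the agents, the \emph{queue}, and an independent number $\xi$ uniform on $[0,1]$. For $t\in\mathbb Z$, let $b_t=2^{t+\xi}$ be the $t$-th \emph{bar}.

The \emph{leader} $a_t(\theta)$ is the first agent in the queue whose gap is at most $b_t$. The \emph{margin} measures how far the gaps must move to unseat this leader:
\[
m_t(\theta)=\min\bigl\{|g_i(\theta)-b_t| : i=a_t(\theta)\text{ or $i$ is ahead of $a_t(\theta)$ in the queue}\bigr\}.
\]
The \emph{height} of $\theta$ is
\begin{equation}\label{eq:height}
H(\theta)=\frac54+\max_{t\in\mathbb Z}\Bigl(t-\frac{m_t(\theta)}{16\delta}\Bigr).
\end{equation}
The maximum exists because $m_t\ge0$ for all $t$ and $m_t\ge b_t-2$ for large $t$. The height has two useful features. It moves only a little when a report changes, and the leaders at all bars from $\lfloor H\rfloor$ upward do not change at all.

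\begin{definition}[Record mechanism]
Fix an ordering of $\Theta$. For a $\delta$-small profile $\theta$, put $t=\lfloor H(\theta)\rfloor$ and call $a_t(\theta)$ and $a_{t+1}(\theta)$ the \emph{finalists}. The \emph{reference profile} $\theta^\circ$ is the first $\delta$-small profile that agrees with $\theta$ outside the finalists. The \emph{winner} at $\theta$ is
\[
W(\theta)=\begin{cases}a_{t+1}(\theta)&\text{if }H(\theta^\circ)\ge t+\frac12,\\ a_t(\theta)&\text{otherwise.}\end{cases}
\]
At an arbitrary profile $\theta$, the \emph{record mechanism with tolerance $\delta$} allocates to agent $i$ if and only if $v_i(\theta)\ge0$ and $i$ is the winner at some $\delta$-small profile $(\theta_i',\theta_{-i})$.
\end{definition}

Whether $i$ gets the good plainly does not depend on $\theta_i$. What needs proof is that the good is never promised to two agents, and that the winner has a small gap.

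\begin{theorem}\label{thm:upper}
In every environment, the record mechanism with tolerance $\delta$ is a lottery over deterministic DIC mechanisms. At every $\delta$-small profile $\theta$ and for every $K\in[n]$, its loss is at most
\[
4\,g_{(K)}(\theta)+270\,\delta\ln\frac{en}{K}.
\]
In particular, the loss there is at most $270\,\delta\ln(en)$. At all other profiles it is at most $1$.
\end{theorem}

The logarithm counts \emph{records}, that is, agents whose position is better than that of everyone ahead of them in the queue. A leader is fragile only if the bar passes within about $\delta$ of the gap of a record. For a record with gap $g$, this has probability of order $\delta/g$. When it happens, the mechanism retreats to a slightly higher bar and loses an amount of order $g$. Each record thus costs $O(\delta)$ in expectation, whatever its gap, and there are about $\ln n$ records on average.

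The next example shows that ranking-based mechanisms cannot deliver such a guarantee. We first recall their definition. An agent's \emph{robust position} is the worst position they can reach by changing their own report. The \emph{ranking-based mechanism with threshold $p$} gives probability $1/(pn)$ to each agent whose robust position is at most $pn$ and whose peer value is non-negative.

\begin{example}
Let $n$ be odd. A type is a set of nominated peers, and $u_j$ is the fraction of $j$'s peers who nominate $j$. The prior has full support and puts probability almost $1/2$ on each of two profiles. In the first, all others nominate agent $1$, and there are no further nominations. In the second, the agents sit in a circle and each nominates the next $(n-1)/2$.

At the second profile, all robust positions exceed $n/2$, so a threshold $p\le1/2$ withholds the good. At the first, a threshold $p>1/2$ gives agent $1$ a probability below $2/n$. For large $n$, every ranking-based mechanism therefore has an expected loss of at least about $1/4$. The record mechanism with tolerance $1/(n-1)$ loses $O(\log n/n)$.
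\end{example}

\section{A Matching Lower Bound}\label{sec:lower}

No DIC mechanism improves on the order of the bound in Theorem~\ref{thm:upper}, even if it is tailored to the prior and is not a lottery over deterministic DIC mechanisms.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for all $K\ge1$, $n\ge256K$, $\delta>0$ and $\eta\in(0,1)$.
\begin{enumerate}
\item There is a full-support environment in which $\Delta\le\delta$ and $g_{(K)}=0$ hold with probability at least $1-\eta$, and every DIC mechanism has expected loss at least $c\min\{1,\delta\ln(n/K)\}$.
\item There is a full-support environment in which $\Delta\le\delta$ holds at \emph{every} profile, $g_{(K)}=0$ holds with probability at least $1-\eta$, and every DIC mechanism has expected loss at least
$c\min\bigl\{1,\delta\frac{\ln(n/K)}{\ln\ln(n/K)}\bigr\}$.
\end{enumerate}
\end{theorem}

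In these environments, peer values lie on a ladder whose rungs are about $\delta$ apart, and each rung holds many times more agents than the one above. Any agent who is not on the bottom rung has a misreport that leads to a crowded profile. There, many agents from the next rung down have an equally good claim to the good. DIC carries each promise made at a likely profile over to a crowded one, where feasibility allows only a few promises to be kept. So at least half of the probability goes to the bottom rung or is withheld. In part (1), the ladder has of order $\log(n/K)$ rungs.

\begin{remark}
Theorem~\ref{thm:lower} compares DIC mechanisms with the highest peer value. It also bounds how well a mechanism built from peer values alone can compete with the \emph{optimal} DIC mechanism. The proof gives a $\delta$-small profile at which such a mechanism loses the stated amount. Concentrating the prior near that profile leaves the peer values unchanged, and a constant mechanism then loses almost nothing.
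\end{remark}

\section{Approximate Optimality with and without Regularity}\label{sec:limit}

Size in values is the natural measure when each agent has a slight influence on many peers. When each agent has a strong influence on few peers, as in a sparse network, ranks are more suitable. Let the \emph{size in ranks} $\kappa(\theta)$ be the largest difference, across agents, between robust position and position at $\theta$. The informational size of N\&P is at least $\kappa(\theta)/n$, since they also count improvements in position.

\begin{theorem}\label{thm:ranks}
Let $K\in[n]$.
\begin{enumerate}
\item At every profile $\theta$, the ranking-based mechanism with threshold $K/n$ loses at most $g_{(K)}(\theta)+\kappa(\theta)/K$.
\item For $1\le k\le n-K$ and $\eta\in(0,1)$, there is a full-support environment in which $\kappa\le k$ and $g_{(K)}=0$ hold with probability at least $1-\eta$, and every DIC mechanism has expected loss at least $(1-\eta)k/(K+k)$.
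\end{enumerate}
\end{theorem}

Part (1) is the argument of N\&P with its parameters made explicit. Part (2) shows that the bound has the right order. The case $K=k=1$ explains why they need something like regularity: smallness in ranks alone does not make the loss vanish.

\begin{corollary}\label{cor:limit}
Consider a sequence of environments indexed by $n$, and numbers $K_n\in[n]$ such that $g_{(K_n)}\to0$ in probability.
\begin{enumerate}
\item If $\Delta\ln(en/K_n)\to0$ in probability, then record mechanisms with suitable tolerances have vanishing expected loss. In particular, $\Delta\ln n\to0$ in probability suffices, with no assumption on the gaps.
\item If $\kappa/K_n\to0$ in probability, then ranking-based mechanisms with thresholds $K_n/n$ have vanishing expected loss.
\end{enumerate}
In both cases, the difference to the utility of an optimal DIC mechanism vanishes.
\end{corollary}

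By Theorems~\ref{thm:lower} and~\ref{thm:ranks}, neither rate can be weakened. To compare with N\&P, recall that they call a sequence regular if for each $\varepsilon>0$ there is $p>0$ such that $g_{(\lceil pn\rceil)}\le\varepsilon$ with probability tending to one. Their hypotheses also imply $\kappa/n\to0$ in probability. If $\varepsilon$ decreases slowly enough with $n$, then $K_n=\lceil pn\rceil$ meets the hypotheses of part (2), so their Theorem 6 is a special case. The same choice shows that in regular sequences $\Delta\to0$ in probability is enough for part (1).

\section{Impartial Selection from Nominations}\label{sec:nominations}

In the problem of \citet{AFPT} and \citet{HM}, each agent nominates other agents, so a type profile is a directed graph without loops. We allow any number of nominations. DIC mechanisms are called \emph{impartial}. The \emph{additive guarantee} of a mechanism is the largest difference, over all graphs on $n$ agents, between the maximum indegree and the expected indegree of the selected agent. Selecting nobody counts as indegree zero. Let $\alpha(n)$ be the best additive guarantee of a randomized impartial mechanism.

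\begin{theorem}\label{thm:nominations}
There is a constant $c>0$ such that, for all large $n$,
\[
c\sqrt{\frac{\ln n}{\ln\ln n}}\ \le\ \alpha(n)\ \le\ 270\ln(en).
\]
The upper bound holds for all $n$ and is attained by a lottery over deterministic impartial mechanisms that always select an agent.
\end{theorem}

The upper bound is Theorem~\ref{thm:upper} applied to indegrees. The mechanism is easy to run, because the reference profile can be taken to be the reported graph with the two finalists' nominations deleted. The bound also holds if each agent must nominate exactly one peer.

The lower bound needs a new construction, since the peer values in Theorem~\ref{thm:lower} are not sums of nominations. We draw a random graph in which agents differ in how generously they nominate. Once an agent's own nominations are hidden, a mechanism cannot tell this graph from another one, in which that agent has a different generosity and many more rivals with the same indegree.

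\section{Related Literature}\label{sec:literature}

The closest paper is \citet{NP}, from which we take the model, peer values and ranking-based mechanisms. Ranking-based mechanisms are in turn related to the credible subset mechanism of \citet{KLMP}. Measuring an agent by their effect on conditional expectations is in the spirit of \citet{MP}, who study informational size in mechanisms with transfers.

In impartial selection, \citet{FK} obtain the optimal multiplicative guarantee, and \citet{BNV} show that the ratio can approach one when the maximum indegree is large. \citet{CCP22} introduce additive guarantees. They achieve $O(n^{2/3}\log^{1/3}n)$ in general and $O(\sqrt n)$ with one nomination per agent, and they prove a lower bound of order $\sqrt n$ for a restricted class of sampling mechanisms. \citet{CFHK} achieve $O(\sqrt n)$ deterministically for bounded outdegrees. They also show that with unbounded outdegrees no deterministic mechanism beats $n-1$, so the lottery in Theorem~\ref{thm:nominations} is essential.

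\citet{CCP23} study deterministic mechanisms that know the prior. They obtain an expected loss of $O(\sqrt{n\log n})$ for independent voters, and $O(\log^2n)$ for independent nominations whose probabilities depend only on the nominee. Fixing the best outcome of our lottery gives $O(\log n)$ for every prior. Their mechanism, which builds on one of \citet{HM}, already compares two agents while ignoring the reports of both.

The combination of a random queue with randomly scaled geometric bars, and its analysis through a harmonic sum, come from the random partitions of metric spaces of \citet{CKR} and \citet{FRT}. What we add is the height function and the final comparison, which turn a selection that is usually stable into one that is exactly DIC. A loss of order sensitivity times $\log n$ is also familiar from differentially private selection \citep{MT}. Privacy, however, limits each agent's influence on all outcomes approximately, whereas DIC removes their influence on one outcome exactly.

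\section{Concluding Remarks}\label{sec:conclusion}

\paragraph{Deterministic mechanisms.}
For a given prior, some outcome of the lottery is at least as good as the average. Hence a deterministic DIC mechanism has expected loss at most $270\,\delta\ln(en)+\Pr(\Delta>\delta)$. N\&P show that stochastic extreme points are prevalent and that optimizing over deterministic mechanisms is NP-hard. Both phenomena have little effect on utility when this quantity is small.

\paragraph{Mandatory allocation.}
Suppose every profile is $\delta$-small. If the condition $v_i\ge0$ is removed from the definition, the record mechanism always allocates. It then falls short of $\max_iv_i$ by at most the bound in Theorem~\ref{thm:upper}.

\paragraph{Open questions.}
The order $\delta\log n$ is exact when size is small with high probability, which is the form of hypothesis that N\&P use. We have not determined the exact order in two narrower classes. If size is small at every profile, our bounds differ by a factor of $\log\log n$. For nominations, they leave $\alpha(n)$ between roughly $\sqrt{\log n}$ and $\log n$. We have also made no attempt to optimize the constant $270$, which is too large for Theorem~\ref{thm:upper} to be informative in small groups.

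\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $\sigma=16\delta$, and fix the queue and $\xi$ for now. Call two $\delta$-small profiles \emph{neighbors} if they differ in at most two coordinates. A profile and its reference profile are neighbors.

\begin{lemma}\label{lem:stable}
If $\theta$ and $\theta'$ are neighbors, then $|H(\theta)-H(\theta')|\le1/4$, and $a_s(\theta)=a_s(\theta')$ for all $s\ge\lfloor H(\theta)\rfloor$.
\end{lemma}

\begin{proof}
Some profile differs from each of $\theta$ and $\theta'$ in at most one coordinate. Since both are $\delta$-small, their peer values differ by at most $2\delta$ and their gaps by at most $4\delta$. Next,
\[
m_t=\max_i\ \min\Bigl\{b_t-g_i,\ \min_{j\text{ ahead of }i}(g_j-b_t)\Bigr\}.
\]
Indeed, the leader's term equals $m_t\ge0$, and every other term is at most $0$. So margins differ by at most $4\delta=\sigma/4$, and heights by at most $1/4$.

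If $s\ge\lfloor H(\theta)\rfloor$, then \eqref{eq:height} gives $s>H(\theta)-1\ge\frac14+s-m_s(\theta)/\sigma$. Thus $m_s(\theta)>4\delta$. In passing from $\theta$ to $\theta'$, neither the leader's gap nor the gap of anyone ahead of the leader crosses $b_s$.
\end{proof}

\begin{lemma}\label{lem:conflict}
If $\delta$-small profiles $\theta$ and $\theta'$ agree outside $\{W(\theta),W(\theta')\}$, then $W(\theta)=W(\theta')$.
\end{lemma}

\begin{proof}
The profiles are neighbors. Let $t=\lfloor H(\theta)\rfloor$ and $t'=\lfloor H(\theta')\rfloor$. By Lemma~\ref{lem:stable} and symmetry, we may assume $t'\in\{t,t+1\}$.

Let $t'=t$. By Lemma~\ref{lem:stable}, the profiles have the same leaders at $t$ and at $t+1$. If the winners were distinct, they would be the two finalists. The profiles would then agree outside the finalists, and so would have the same reference profile and the same winner, a contradiction.

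Let $t'=t+1$. Then $H(\theta)\ge t+\frac34$ and $H(\theta')<t+\frac54$. Lemma~\ref{lem:stable} gives $H(\theta^\circ)\ge t+\frac12$ and $H(\theta'^\circ)<t'+\frac12$. Hence $W(\theta)=a_{t+1}(\theta)=a_{t+1}(\theta')=W(\theta')$.
\end{proof}

\paragraph{Feasibility.}
Suppose the mechanism allocates to $i$ and to $j$ at $\theta$. Then $i$ wins at a $\delta$-small profile $(\theta_i',\theta_{-i})$, and $j$ wins at a $\delta$-small profile $(\theta_j',\theta_{-j})$. These profiles agree outside $\{i,j\}$, so $i=j$ by Lemma~\ref{lem:conflict}. Each draw of the queue and $\xi$ therefore yields a deterministic DIC mechanism. It never allocates to an agent with a negative peer value, so its loss is at most $1$ everywhere. At a $\delta$-small profile it earns at least $\max\{0,v_{W(\theta)}(\theta)\}$, so its loss is at most the winner's gap.

\paragraph{The winner's gap.}
Fix a $\delta$-small $\theta$ and drop it from the notation. Let $t=\lfloor H\rfloor$. The mechanism picks $a_{t+1}$ only if $H(\theta^\circ)\ge t+\frac12$, in which case $H\ge t+\frac14$. So the winner is always the leader at some index $s\le H+\frac34$. By \eqref{eq:height},
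\begin{equation}\label{eq:gap}
g_W\le 2^{H+3/4+\xi}=4\max_{s\in\mathbb Z}\,b_s\,2^{-m_s/\sigma}.
\end{equation}
The minimum defining $m_s$ is attained by the leader or by the best-positioned agent ahead of the leader. Both are records. Thus
\[
g_W\le4\max_{i\text{ a record}}Z_i,\qquad\text{where } Z_i=\max_{s\in\mathbb Z}\,b_s\,2^{-|b_s-g_i|/\sigma}.
\]
We bound $Z_i$ in two ways. Since $x\,2^{-x/\sigma}\le\sigma$ for $x\ge0$, we always have $Z_i\le g_i+\sigma$. Replacing the maximum by a sum and averaging over $\xi$ gives
\[
\mathbb E Z_i\le\int_{\mathbb R}2^x\,2^{-|2^x-g_i|/\sigma}\,dx=\frac1{\ln2}\int_0^\infty2^{-|b-g_i|/\sigma}\,db\le\frac{2\sigma}{(\ln2)^2}.
\]
Use the first bound for positions up to $K$ and the second for the rest. The agent in position $r$ is a record with probability $1/r$, independently of $\xi$. Hence
\[
\mathbb E g_W\le4(g_{(K)}+\sigma)+\frac{8\sigma}{(\ln2)^2}\sum_{r=K+1}^n\frac1r\le4g_{(K)}+64\,\delta+267\,\delta\ln\frac nK.
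\]
This is at most the claimed bound. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Both parts use one construction. Its parameters are integers $L\ge1$ and $2\le B\le n$, and a step size $\gamma\in(0,1/L]$. We put $M=4B$ and require $16KM^L\le n$.

\paragraph{A colored graph.}
A \emph{state} is a vector $x\in\{0,\dots,L\}^n$, where $x_i$ is agent $i$'s rung and rung $0$ is the top. A \emph{collision} is a pair $(y,c)$ with $y\in\{0,\dots,L\}^n$ and $c\in\{0,\dots,B-1\}$. The vertices of the graph $\Gamma$ are the states and the collisions. For each state $x$ and agent $i$ with $x_i<L$, an edge of color $i$ joins $x$ to $(x+\mathbf e_i,\ x_i\bmod B)$, where $\mathbf e_i$ is the $i$-th unit vector. Each vertex meets at most one edge of each color.

\paragraph{Types.}
A type of agent $i$ consists of a vertex of $\Gamma$ and a set of edges of color $i$. A profile \emph{represents} the vertex $z$ if two conditions hold. First, all agents name the same vertex $z_0$. Second, in the union of their edge sets, the vertices of odd degree are exactly those of $\{z_0\}\triangle\{z\}$. A profile represents at most one vertex. Every vertex $z$ has a representative, in which all agents name $z$ and the empty set.

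For a mechanism $q$, let $\bar q_i(z)$ be the average of $q_i$ over the representatives of $z$. Clearly $\sum_i\bar q_i(z)\le1$. Suppose an edge of color $i$ joins $z$ and $z'$. Toggling this edge in $i$'s type is a bijection between the representatives of $z$ and those of $z'$. If $q$ is DIC, it follows that
\begin{equation}\label{eq:edge}
\bar q_i(z)=\bar q_i(z').
\end{equation}

Let $d_j(\theta,\theta')$ count the coordinates other than $j$ in which $\theta$ and $\theta'$ differ.

\begin{lemma}\label{lem:drift}
Let $\theta$ and $\theta'$ represent states $x$ and $x'$, and let $d=d_j(\theta,\theta')$. If $d+1<B$, then $|x_j-x_j'|\le d$.
\end{lemma}

\begin{proof}
Assume $x\neq x'$. Let $S$ consist of $j$ and the agents whose types differ, so that $|S|=d+1<n$. Some agent lies outside $S$, so both profiles name the same vertex. The symmetric difference of their edge sets uses only colors in $S$ and has odd degree exactly at $x$ and $x'$. It therefore contains a path from $x$ to $x'$.

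Two consecutive edges of this path lead from a state $y$, through a collision, to the state $y+\mathbf e_i-\mathbf e_k$. Here $i,k\in S$ are distinct and $y_k\equiv y_i+1\pmod B$. Such a move exchanges the residues of $i$ and $k$ modulo $B$. So the set $O$ of residues occupied by members of $S$ is the same at all states on the path, and $|O|\le d+1<B$. Agent $j$'s rung changes by at most one per move and always has its residue in $O$. It thus stays within a run of at most $d+1$ consecutive integers.
\end{proof}

\paragraph{Payoffs.}
We define functions $v_j\colon\Theta\to[0,1]$ that do not depend on $\theta_j$ and satisfy
\begin{equation}\label{eq:values}
v_j(\theta)=1-\gamma x_j\qquad\text{whenever $\theta$ represents the state $x$.}
\end{equation}
We then set $u_j=v_j(\theta)$. Under any full-support prior, $v_j$ is $j$'s peer value.

For part (1), take $B=4$, $L=\lfloor\log_{16}(n/K)\rfloor-1$ and $\gamma=\min\{\delta/2,1/L\}$. Given $\theta$, let $\theta^*$ minimize $d_j(\theta,\cdot)$ among all representatives of states, with ties broken by a fixed ordering. Put $v_j(\theta)=1-\gamma x_j^*$, where $x^*$ is the state that $\theta^*$ represents. Lemma~\ref{lem:drift} with $d=0$ gives \eqref{eq:values}.

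Now let $\theta$ represent a state, and let $\theta'$ differ from it in one coordinate. The minimizer $\theta^*$ for $\theta'$ has $d_j(\theta',\theta^*)\le1$, and so $d_j(\theta,\theta^*)\le2$. By Lemma~\ref{lem:drift}, $|v_j(\theta')-v_j(\theta)|\le2\gamma\le\delta$. Thus every representative of a state is $\delta$-small.

For part (2), let $L$ be the largest integer with $16K(4L+4)^L\le n$. It is at least $1$ and of order $\ln(n/K)/\ln\ln(n/K)$. Take $B=L+1$ and $\gamma=\min\{\delta,1/L\}$. The conclusion of Lemma~\ref{lem:drift} now holds for all $d$, since it is trivial for $d\ge L$. Put
\[
v_j(\theta)=1-\gamma\min\Bigl\{L,\ \min_{\theta^*}\bigl(x_j^*+d_j(\theta,\theta^*)\bigr)\Bigr\},
\]
where $\theta^*$ ranges over representatives of states $x^*$. Then \eqref{eq:values} holds, and every profile is $\delta$-small.

\paragraph{The loss.}
Let $P$ be the distribution on $\{0,\dots,L\}^n$ under which the coordinates are independent and equal $\ell$ with probability proportional to $M^\ell$. Let $q$ be DIC. Feasibility at the collision $(y,c)$ and \eqref{eq:edge} give
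\[
\sum_{i:\ y_i\ge1,\ y_i-1\equiv c}\bar q_i(y-\mathbf e_i)\le1.
\]
Multiply by $P(y)$, use $P(y)=M\,P(y-\mathbf e_i)$, and sum over $y$ and $c$. This yields
\begin{equation}\label{eq:crowding}
\sum_xP(x)\sum_{i:\,x_i<L}\bar q_i(x)\le\frac BM=\frac14.
\end{equation}

Let $A$ be the set of states with at least $K$ agents on rung $0$. Under $P$, the number of agents on rung $0$ is binomial with mean at least $n/(2M^L)\ge8K$. Chebyshev's inequality gives $P(A)\ge1/2$. Let $\mu_0$ be the distribution that draws a state from $P(\cdot\mid A)$ and then a uniformly random representative of it.

At a representative of $x\in A$, we have $g_{(K)}=0$, and by \eqref{eq:values} the loss is at least $\gamma L\bigl(1-\sum_{i:x_i<L}q_i\bigr)$. By \eqref{eq:crowding}, the expected loss under $\mu_0$ is at least $\gamma L/2$. The prior mixes $\mu_0$ with the uniform distribution on $\Theta$, giving the latter weight $\min\{\eta,1/2\}$. Losses are non-negative, so the expected loss is at least $\gamma L/4$. The choices of $\gamma$ and $L$ give the two claims. \qed

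\subsection{Proofs for Section~\ref{sec:limit}}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
For part (1), let $\underline v$ be the maximum of $0$ and the peer value in position $K$. Every agent in the first $K-\kappa(\theta)$ positions has robust position at most $K$. The principal therefore earns at least $(1-\kappa(\theta)/K)\,\underline v\ge\underline v-\kappa(\theta)/K$. Moreover, $\underline v\ge\max\{0,\max_iv_i(\theta)\}-g_{(K)}(\theta)$.

For part (2), call agents $1,\dots,K+k$ active. The other agents have two payoff-irrelevant types and $u_i=0$. Let $\mathcal S$ be the family of all $K$-element sets of active agents. A type of an active agent $i$ is a subfamily of $\{S\in\mathcal S:i\in S\}$. Let $x(\theta)\subseteq\mathcal S$ be the symmetric difference of all active types. For active $i$, set $u_i=1$ if every set in $x(\theta)$ contains $i$, and $u_i=0$ otherwise. This payoff does not depend on $\theta_i$.

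With probability $1-\eta$, the prior draws $S$ uniformly from $\mathcal S$ and then a uniformly random profile with $x(\theta)=\{S\}$. Otherwise it draws a uniformly random profile.

If $x(\theta)=\{S\}$, the members of $S$ have peer value $1$ and all others have peer value $0$, so $g_{(K)}=0$. At all profiles, the active agents fill the first $K+k$ positions, and the other agents never move. A member $i$ of $S$ has position at least $i-k$ and robust position at most $i$. An active agent outside $S$ has position greater than $K$. Hence $\kappa(\theta)\le k$.

Let $q$ be DIC, and let $\bar q_i$ be the average of $q_i$ over the profiles with $x(\theta)=\emptyset$. For $i\in S$, toggling $S$ in $\theta_i$ is a bijection between these profiles and those with $x(\theta)=\{S\}$. So $q_i$ has average $\bar q_i$ on the latter as well. In the first branch of the prior, the principal thus earns at most $\frac K{K+k}\sum_i\bar q_i\le\frac K{K+k}$, while the highest peer value is $1$.
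\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Gaps are bounded, so $\mathbb Eg_{(K_n)}\to0$. In case (1), there are $\delta_n>0$ with $\delta_n\ln(en/K_n)\to0$ and $\Pr(\Delta>\delta_n)\to0$. Apply Theorem~\ref{thm:upper} with tolerance $\delta_n$. The last sentence of (1) is the case $K_n=1$. In case (2), apply Theorem~\ref{thm:ranks}(1), noting that the loss of a ranking-based mechanism never exceeds $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nominations}}

For the upper bound, take any full-support prior, and let $u_j$ be $j$'s indegree divided by $n-1$. Every profile is $\frac1{n-1}$-small and all peer values are non-negative, so the record mechanism always selects. Apply Theorem~\ref{thm:upper} with $K=1$ and multiply by $n-1$.

For the lower bound, fix an integer $L\ge1$ and put $M=100L$. For $a\in\{0,\dots,L\}$, define
\[
o_a=M^{2a+2},\qquad\varepsilon_a=\frac1{1+o_a},\qquad w_a=\frac{M^{-a}}{\sum_{b=0}^LM^{-b}}.
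\]
Let $P_a$ be the distribution with mass $\varepsilon_a$ on $0$ and $1-\varepsilon_a$ on $1$. Let $\Lambda=o_1\cdots o_L=M^{L^2+3L}$ and $m=\lfloor n/4\rfloor$. We show that $\alpha(n)\ge L/2$ whenever $m\ge\Lambda^8$. This proves the theorem, because for large $n$ the condition holds with $L$ of order $\sqrt{\ln n/\ln\ln n}$.

Fix an impartial mechanism. Below, $*$ denotes convolution on $\mathbb Z$, and $|f|$ is the total mass of $f$.

\paragraph{Random graphs.}
For a distribution $\rho$ on $\mathbb Z$, define a random graph $\mathcal G(\rho)$ as follows. The first $m$ agents are \emph{contenders}. Each contender $z$ independently draws a \emph{level} $s_z$ from $\rho$ and an \emph{attribute} $a_z$ from $w$. Contender $z$ then nominates each other contender independently with probability $1-\varepsilon_{a_z}$.

Let $d_z$ be the number of contenders who nominate $z$. The $k$-th non-contender nominates contender $z$ if and only if $k\le2m-s_z-d_z$. There are no other nominations. A contender with $0\le s_z\le m$ thus has indegree exactly $2m-s_z$.

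Let $F(\rho,a,s)$ be the probability that a uniformly chosen contender $i$ is selected when $i$'s attribute and level are set to $(a,s)$ and everything else is drawn as above. The probability that the mechanism selects some contender with attribute $a$ and level $s$ in $\mathcal G(\rho)$ is
\begin{equation}\label{eq:mass}
m\,w_a\,\rho(s)\,F(\rho,a,s)\le1.
\end{equation}

By impartiality, $i$'s chance depends only on the nominations of the others. These are determined by $s$, the nominations of the other contenders, and the numbers $s_z+\mathbf 1(i\text{ nominates }z)$ for contenders $z\ne i$. These numbers are i.i.d.\ with law $\rho*P_a$, and they are independent of the other contenders' nominations. So $F(\rho,a,s)$ depends on $(\rho,a)$ only through $\rho*P_a$. In particular, for all attributes $a$ and $t$,
\begin{equation}\label{eq:swap}
F(\rho*P_t,a,s)=F(\rho*P_a,t,s).
\end{equation}

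\paragraph{The distribution of levels.}
Define $\lambda$ on $\mathbb Z$ by $\lambda(0)=1$, by $\lambda(\ell)=o_{\max\{\ell,0\}}\lambda(\ell-1)$ for $\ell\le L-1$, and by $\lambda(\ell)=0$ for $\ell\ge L$. Then $o_L\lambda(L-1)=\Lambda$ and $|\lambda|\le2\lambda(L-1)\le\Lambda$.

Let $\beta=\mathbf 1_L*P_0*\dots*P_L$, where $\mathbf 1_L$ is the unit mass at $L$. It is supported on $\{L,\dots,2L+1\}$, and
\[
\beta(L)=\prod_{a=0}^L\varepsilon_a\ge\frac1{2^{L+1}M^2\Lambda}\ge\Lambda^{-2}.
\]
We run the mechanism on $\mathcal G(\pi)$, where
\[
\pi=\frac\lambda m+\Bigl(1-\frac{|\lambda|}m\Bigr)\beta.
\]

\begin{lemma}\label{lem:deconvolve}
Let $0\le s\le L-1$ and $t\in\{s,s+1\}$. There is a distribution $\rho$ on $\mathbb Z$ such that, for every attribute $a$,
\[
F(\pi,a,s)\le F(\rho*P_t,a,s)+\Lambda^{-2}
\quad\text{and}\quad
(\rho*P_a)(s)=\frac{\lambda(s)}{2m}\Bigl(\frac{1-\varepsilon_a}{1-\varepsilon_t}+\frac{\varepsilon_a}{\varepsilon_t}\Bigr).
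\]
\end{lemma}

\begin{proof}
Put $R(\ell)=0$ for $\ell\ge L$. Define $R$ on $\ell\le L-1$ by $\varepsilon_tR(s)=\lambda(s)/2$ and
\[
(1-\varepsilon_t)R(\ell-1)+\varepsilon_tR(\ell)=\lambda(\ell)\qquad\text{for all }\ell\le L-1.
\]
We claim that $0\le\varepsilon_tR\le\lambda$. We argue by induction away from $s$, using $(1-\varepsilon_t)/\varepsilon_t=o_t$. Suppose the claim holds at some $\ell\le s$. Then
\[
0\le\varepsilon_tR(\ell-1)\le\lambda(\ell)/o_t\le\lambda(\ell-1),
\]
because $\max\{\ell,0\}\le t$. Suppose instead that it holds at $\ell-1$, where $s<\ell\le L-1$. Then
\[
0\le(1-\varepsilon_t)R(\ell-1)\le o_t\lambda(\ell-1)\le\lambda(\ell),
\]
because $\ell\ge t$. So it holds at $\ell$.

It follows that $R*P_t=\lambda+r\mathbf 1_L$, where $r=(1-\varepsilon_t)R(L-1)\in[0,\Lambda]$. Hence $|R|=|\lambda|+r\le2\Lambda$. Let $\beta_t$ be defined like $\beta$ but without the factor $P_t$, and put
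\[
\rho=\frac Rm+\Bigl(1-\frac{|R|}m\Bigr)\beta_t.
\]
The measure $\beta_t$ has no mass below $L$, and $(1-\varepsilon_t)R(s-1)=\varepsilon_tR(s)=\lambda(s)/2$. This gives the formula for $(\rho*P_a)(s)$.

Next, $\rho*P_t=\pi+\frac rm(\mathbf 1_L-\beta)$. Since $\pi\ge\beta/2$, the $\chi^2$-divergence of $\rho*P_t$ from $\pi$ satisfies
\[
\chi^2\le2\,\frac{r^2}{m^2}\sum_{\ell=L}^{2L+1}\frac{(\mathbf 1_L(\ell)-\beta(\ell))^2}{\beta(\ell)}\le\frac{2r^2}{m^2\beta(L)}\le\frac{2\Lambda^4}{m^2}.
\]
The total variation distance between the $(m-1)$-fold products of these two distributions is therefore at most
\[
\tfrac12\sqrt{(1+\chi^2)^{m-1}-1}\le\frac{\Lambda^2}{\sqrt m}\le\Lambda^{-2}.
\]
This distance bounds $|F(\pi,a,s)-F(\rho*P_t,a,s)|$.
\end{proof}

\paragraph{Few winners have a level below $L$.}
Fix $0\le s\le L-1$ and an attribute $a$. Take $t=s$ if $a\ne s$, and $t=s+1$ if $a=s$. Let $\rho$ be as in Lemma~\ref{lem:deconvolve}. In $\mathcal G(\pi)$, a contender with attribute $a$ and level $s$ is selected with probability $w_a\lambda(s)F(\pi,a,s)$. By Lemma~\ref{lem:deconvolve}, by \eqref{eq:swap}, and by \eqref{eq:mass} applied to $\mathcal G(\rho*P_a)$ and attribute $t$, this probability is at most
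\[
\frac{2w_a}{w_t}\Bigl(\frac{1-\varepsilon_a}{1-\varepsilon_t}+\frac{\varepsilon_a}{\varepsilon_t}\Bigr)^{-1}+\frac{w_a\lambda(s)}{\Lambda^2}.
\]
The sum in parentheses is at least $1$ if $a>t$, and at least $M^{2(t-a)}/2$ if $a<t$. As $w_a/w_t=M^{t-a}$, the first term is at most $4M^{-|a-t|}$ in both cases. Its sum over $a$ is at most $\frac8{M-1}+\frac4M\le\frac{13}M$.

The expected number of contenders with a negative level is $\sum_{\ell<0}\lambda(\ell)\le2/M^2$. Altogether, the mechanism selects a contender of level below $L$ with probability at most
\[
\frac{13L}M+\frac1\Lambda+\frac2{M^2}<0.131.
\]

On the other hand, $\pi(0)=1/m$. So with probability at least $1-1/e>0.632$, some contender has level $0$ and hence indegree $2m$. With probability above $1/2$, such a contender exists and no contender of level below $L$ is selected. The selected indegree is then at most $2m-L$. The expected shortfall is therefore at least $L/2$, and so is the shortfall on some graph. \qed

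\end{document}
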